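# A short proof of the local inhomogeneous circular law for correlated matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Alt and Krüger's local circular law for non-Hermitian random matrices with decaying correlations, under their hypotheses and with their optimal rate. We also prove their description of the limiting density. A change of sign makes the linearised Dyson equation positivity preserving, so stability follows from a maximum principle. One sum-of-squares identity controls the density up to the edge. The probabilistic estimate needs one moment expansion and no diagrams.

## 1. Results

Let $X=(x_{ij})\in\mathbb C^{n\times n}$ have centred entries. We use the hypotheses of [AK], with all constants independent of $n$.

- **A1.** $\mathbb E|\sqrt n\,x_{ij}|^\nu\le C_\nu$ for all $\nu$.
- **A2.** There is a pseudometric $d$ on $\{1,\dots,n\}$ with $|\{j:d(i,j)\le t\}|\le Ct^p$ for $t\ge1$. If $f_1,f_2$ are functions of two sets of entries at distance $t$ in the product metric, then $|\operatorname{Cov}(f_1,f_2)|\le C_\nu(1+t^\nu)^{-1}\|f_1\|_{L^2}\|f_2\|_{L^2}$ for all $\nu$.
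- **A3.** $\mathbb E|x^*Xy|^2\ge cn^{-1}\|x\|^2\|y\|^2$ for all $x,y\in\mathbb C^n$.
- **A4.** $\mathbb P(s_{\min}(X-\zeta)\le e^{-n^\varepsilon})\le C_{\varepsilon,\nu}n^{-\nu}$ for all $\varepsilon,\nu>0$ and $\zeta\in\mathbb C$.

Write $\langle\cdot\rangle$ for the normalised trace. Put $\mathcal SR=\mathbb E XRX^*$ and $\mathcal S^*R=\mathbb EX^*RX$, and let $\varrho$ be the spectral radius of $\mathcal S$. The relations $\lesssim$ and $\sim$ hide $n$-independent constants. Between matrices they refer to quadratic forms.

**Theorem 1 (the density; [AK, Proposition 2.4, Theorem 2.5]).** *Assume A1–A3. For $0\le\tau<\varrho$ the system*
$$V_1^{-1}=\mathcal SV_2+\tau(\mathcal S^*V_1)^{-1},\qquad V_2^{-1}=\mathcal S^*V_1+\tau(\mathcal SV_2)^{-1},\qquad\langle V_1\rangle=\langle V_2\rangle$$
*has a unique positive definite solution. It extends analytically to $(-c,\varrho)$ for some $c\sim1$. Define*
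$$\sigma(\zeta)=\frac1\pi\frac{d}{d\tau}\Big\langle\tau\big(\tau+(\mathcal S^*V_1)(\mathcal SV_2)\big)^{-1}\Big\rangle\Big|_{\tau=|\zeta|^2}\quad\text{for }|\zeta|^2<\varrho,$$
*and $\sigma=0$ elsewhere. Then $\sigma$ is a probability density. On the open disk it is analytic in $|\zeta|^2$ and $\sigma\sim1$. Moreover,*
$$\lim_{|\zeta|^2\uparrow\varrho}\sigma(\zeta)=\frac{\langle S_1S_2\rangle^2}{\pi\varrho\,\langle(S_1S_2)^2\rangle},$$
*where $S_1,S_2>0$ satisfy $\mathcal S^*S_1=\varrho S_1$ and $\mathcal SS_2=\varrho S_2$.*

The main theorem concerns the rescaled test functions $f_{\zeta_0,\alpha}(\zeta)=n^{2\alpha}f(n^\alpha(\zeta-\zeta_0))$.

**Theorem 2 (local law; [AK, Theorem 2.7]).** *Assume A1–A4. Fix $\alpha\in(0,\frac12)$ and $\varepsilon,\nu,\tau_*,\beta,r_0,D_0>0$. With probability at least $1-Cn^{-\nu}$,*
$$\Big|\frac1n\sum_{\lambda\in\operatorname{Spec}X}f_{\zeta_0,\alpha}(\lambda)-\int f_{\zeta_0,\alpha}\,\sigma\,d^2\zeta\Big|\le n^{-1+2\alpha+\varepsilon}\|\Delta f\|_{L^1}$$
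*for all $|\zeta_0|^2\le\varrho-\tau_*$ and all $f\in C^2$ supported in $\{|\zeta|\le r_0\}$ with $\|\Delta f\|_{L^{1+\beta}}\le n^{D_0}\|\Delta f\|_{L^1}$.*

Here one event serves all $f$ and $\zeta_0$, which is slightly more than [AK] states. Section 6 also deduces the global law and eigenvector delocalisation, and identifies $\sigma$ as a Brown measure. The separate theorem of [AK] on outliers is neither used nor reproved.

### Previous work

The optimal bulk law is due to Bourgade, Yau and Yin [BYY] for independent entries of equal variance, and to Alt, Erdős and Krüger [AEK] for a variance profile. For correlated entries, the only proof I know is that of [AK].

The zigzag method has since simplified local laws for Hermitian correlated matrices [EHR]. That work assumes a fullness condition which the Hermitisation of $X$ violates, because its diagonal blocks vanish. The second-moment method of [HS] gives global laws for independent entries or independent reciprocal pairs.

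### What is new

The contribution is the proof. It uses no earlier local law, global law, stability theorem or fluctuation estimate. It replaces the three main parts of [AK] as follows.

1. **Stability.** In [AK] the stability operator is factorised through two self-adjoint operators. The proof then establishes spectral gaps, isolates an unstable eigenvalue, transfers resolvent bounds between three norms, and transforms the equation nonlinearly. We use only the maximum principle of Lemma 4.
2. **The density.** In [AK] the origin, the bulk and the edge are treated separately, the last by eigenvalue perturbation theory. We use the single identity (10).
3. **Fluctuations.** In [AK] the diagrammatic estimate [EKS, Theorem 4.1] is imported, and the bootstrap of [EKS] is rerun in a recursively defined norm. We prove directly a sharp averaged bound and a crude isotropic bound (Proposition 5). These suffice because our continuity argument follows just one operator norm.

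Several ingredients are borrowed.

- Hermitisation is due to Girko [G], and we use it in the integrated form of [TV].
- The bounds (6) and the potential (9) follow [AK]. The use of a trace constraint to remove the unstable direction comes from [AEK].
- The recursive moment estimate and the multiscale bootstrap follow the pattern of [HKR]. The nested neighbourhoods and the covariance splitting (13) come from [EKS].
- The end of Lemma 4 is a form of Doeblin's argument for Markov chains. See [HSX] for Markov operators in vector Dyson equations.
- Identity (10) was suggested by the Kadison–Schwarz proof of geodesic convexity of Gurvits' capacity. Mai and Speicher [MaS] relate that capacity to determinants.

### Preliminaries

We take $n$ large. We write $\|R\|$ for the operator norm and $\|R\|_2=\langle R^*R\rangle^{1/2}$. With $\kappa_{ij}=(1+d(i,j))^{-p-1}$, A1 and A2 give
$$n|\mathbb Ex_{ij}\bar x_{kl}|+n|\mathbb Ex_{ij}x_{kl}|\lesssim\kappa_{ik}\kappa_{jl},\qquad\sum_j\kappa_{ij}\lesssim1.\tag{1}$$
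The Schur test and A3 give $\mathbb E|x^*Xy|^2\sim n^{-1}\|x\|^2\|y\|^2$. Equivalently,
$$\mathcal SR\sim\mathcal S^*R\sim\langle R\rangle\qquad(R\ge0).\tag{2}$$
By the Perron–Frobenius theorem for cones, $\varrho$ is a simple eigenvalue of $\mathcal S^*$ and of $\mathcal S$, with positive definite eigenvectors $S_1$ and $S_2$. Normalise $\langle S_i\rangle=1$. Then (2) gives
$$\varrho\sim1,\qquad S_1\sim S_2\sim1.\tag{3}$$
Sections 2 and 3 use only (2).

## 2. The Dyson equation

For $0\le\tau<\varrho$ and $\eta\ge0$ we seek $V_1,V_2>0$ with
$$\begin{gathered}V_1=(A+\tau B^{-1})^{-1},\qquad V_2=(B+\tau A^{-1})^{-1},\\ A=\eta+\mathcal SV_2,\qquad B=\eta+\mathcal S^*V_1,\qquad\langle V_1\rangle=\langle V_2\rangle=:v.\end{gathered}\tag{4}$$
With $U=(\tau+BA)^{-1}$, the first line gives
$$V_1=UB,\qquad V_2=AU,\qquad V_1A=BV_2=1-\tau U,\qquad AV_1A=A-\tau V_2.\tag{5}$$
The *bulk* is the region $\tau\le\varrho-\tau_*$ for a fixed $\tau_*>0$. Constants in bulk statements may depend on $\tau_*$.

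**Lemma 3.** *System (4) has a unique solution, which is continuous in $(\tau,\eta)$. It satisfies*
$$V_1\sim V_2\sim v,\qquad A\sim B\sim\eta+v,\qquad\eta+(\varrho-\tau)v\sim v(\eta+v)^2.\tag{6}$$
*In particular, $v^2\sim\varrho-\tau$ at $\eta=0$. In the bulk, $v\sim(1+\eta)^{-1}$ and $\eta+v\sim1+\eta$.*

*Proof.* For any solution, (2) gives $A\sim B\sim\eta+v$. Each $V_i$ is therefore comparable to a scalar, hence to $v$. Pairing the last identity of (5) with $S_1$ gives $\eta+(\varrho-\tau)\langle S_1V_2\rangle=\langle S_1AV_1A\rangle$. This proves (6).

For $\eta>0$, Brouwer's theorem on $\{0\le V_1,V_2\le1/\eta\}$ solves the four matrix equations. The trace constraint then follows from $\langle V_1A\rangle=\langle BV_2\rangle$. By (6), a subsequential limit as $\eta\downarrow0$ solves (4) at $\eta=0$.

Given a second solution, marked by primes, let $t$ be the least number with $A'\le tA$ and $B\le tB'$. Exchanging the solutions if necessary, we have $t\ge1$. Inversion reverses order, so $V_2'\le tV_2$ and $V_1\le tV_1'$. By minimality, one of
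$$tA-A'=(t-1)\eta+\mathcal S[tV_2-V_2'],\qquad tB'-B=(t-1)\eta+\mathcal S^*[tV_1'-V_1]$$
is singular. By symmetry, suppose it is the first. Then (2) forces $V_2'=tV_2$ and $A'=tA$. Now (4) gives $B'=B/t$ and $V_1'=V_1/t$, and the trace constraint gives $t=1$. Uniqueness and compactness imply continuity. ∎

For $|\zeta|^2=\tau$ define
$$Z=\begin{pmatrix}0&\zeta\\\bar\zeta&0\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad M=-(Z+iQ)^{-1}.$$
For a $2n\times2n$ matrix $R$ put $\mathscr S[R]=\operatorname{diag}(\mathcal SR_{22},\mathcal S^*R_{11})$. The diagonal blocks of $M$ are $iV_1$ and $iV_2$. Hence
$$-M^{-1}=Z+i\eta+\mathscr S[M],\qquad\langle EM\rangle=0.\tag{7}$$
Directly from the definition of $M$,
$$M^*=-EME,\qquad MQM^*=\operatorname{Im}M,\qquad\|M\|\le\|Q^{-1}\|.\tag{8}$$
In the bulk this gives $\|M\|\lesssim(1+\eta)^{-1}$.

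**Lemma 4 (stability).** *In the bulk, for all $\eta\ge0$ and every block diagonal $K$,*
$$\|K\|\lesssim\|K-\mathscr S[MKM]\|+|\langle EMKM\rangle|.$$

*Proof.* Put $R=KE$ and $\mathcal PR=\mathscr S[MRM^*]$. By (8), $MKM=-MRM^*E$. Also $\mathscr S[YE]=-\mathscr S[Y]E$ for every $Y$. The claim therefore reads
$$\|R\|\lesssim\delta:=\|R-\mathcal PR\|+|\langle MRM^*\rangle|.$$
The map $\mathcal P$ preserves positivity, and $\mathcal PQ=Q-\eta$ by (8).

By taking Hermitian and anti-Hermitian parts, we may assume $R=R^*$. Let $t$ be the least number with $-tQ\le R\le tQ$. Changing the sign of $R$ if necessary, $N=tQ-R=\operatorname{diag}(N_1,N_2)\ge0$ is singular. By symmetry, suppose $N_1$ is singular. We have
$$N=(\mathcal PN+t\eta)-(R-\mathcal PR).$$
By (2), the first block of $\mathcal PN+t\eta$ is comparable to the scalar $s=\langle(MNM^*)_{22}\rangle+t\eta$. Testing on a null vector of $N_1$ gives $s\lesssim\delta$. The same equation then gives $N_1\lesssim\delta$.

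If $\eta\ge1$, then $\|R\|\le t\|Q\|\lesssim t\eta\le s\lesssim\delta$. If $\eta\le1$, then $(MNM^*)_{22}\ge V_2N_2V_2$ gives $\langle N_2\rangle\lesssim\delta$. Therefore
$$\|R\|\lesssim tv=t\langle MQM^*\rangle=\langle MRM^*\rangle+\langle MNM^*\rangle\lesssim\delta.\qquad∎$$

**Analyticity.** Regard $V=\operatorname{diag}(V_1,V_2)$ as the rational function of $(Q,\tau)$ given by the first line of (4). The second line says that
$$F(Q,\tau,\eta):=(Q-\eta-\mathscr S[V],\ \langle EV\rangle)=0.$$
Since $dM=iM\,dQ\,M$, the $Q$-derivative of $F$ is $K\mapsto(K-\mathscr S[MKM],\langle EMKM\rangle)$. By Lemma 4 it is injective, so its range is a hyperplane. Every hyperplane of a finite-dimensional normed space is the range of a projection of norm at most $2$. Thus the derivative has a left inverse $\Pi$ with $\|\Pi\|\lesssim1$.

The implicit function theorem gives a locally unique holomorphic solution of $\Pi F=0$. By continuity it agrees with the solution of (4), which is therefore analytic on $[0,\varrho)\times[0,\infty)$.

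Around the solution at $\tau=\eta=0$, the map $F$ is holomorphic and bounded on an operator-norm ball of radius $\sim1$. By Cauchy's estimates, $Q\mapsto Q-\Pi F(Q,\tau,0)$ is a contraction of a smaller ball whenever $|\tau|<c$, with $c\sim1$. This gives the extension to $(-c,\varrho)$. The equation $F=0$ persists there by the identity theorem.

Differentiating $F=0$ and applying Lemma 4 also gives $\|\partial_\eta Q\|\lesssim1$ in the bulk.

**The potential.** Define
$$\Phi(\tau,\eta)=n^{-1}\log\det(\tau+BA)-\langle V_1\mathcal SV_2\rangle.\tag{9}$$
By (5), the differential of the first term is $\langle U\rangle d\tau+\langle V_2\,dB\rangle+\langle V_1\,dA\rangle$. Hence $d\Phi=\langle U\rangle\,d\tau+2v\,d\eta$. In particular, on the open disk,
$$\Delta_\zeta\Phi(|\zeta|^2,0)=4\,\partial_\tau\langle\tau U\rangle=4\pi\sigma(\zeta).$$

## 3. The density: end of the proof of Theorem 1

In this section $\eta=0$ and $0<\tau<\varrho$, and constants are uniform up to the edge. A dot denotes $\tau\,d/d\tau$. Put
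$$V=V_2,\qquad P=\tau U=\tau A^{-1}V,\qquad H=\dot VV^{-1},\qquad K=\dot AA^{-1},\qquad Y=1+H-K.$$
Then $\dot P=\tau A^{-1}YV$ and $\pi\sigma=\langle\dot P\rangle/\tau=\langle A^{-1}YV\rangle$.

The function $\langle P\rangle$ vanishes at $\tau=0$, and $1-\langle P\rangle=\langle V_1A\rangle\sim v^2\to0$ as $\tau\uparrow\varrho$. Hence $\sigma$ has total mass one.

**A sum of squares.** Differentiate $BV=V_1A=1-P$, and use $\dot V=VH^*$ and $\dot A=AK^*$. This gives
$$\langle\dot B\dot V\rangle=-\langle\dot PH^*\rangle-\langle BHVH^*\rangle,\qquad\langle\dot V_1\dot A\rangle=-\langle\dot PK^*\rangle-\langle V_1KAK^*\rangle.$$
The left sides are equal, because $\dot B=\mathcal S^*\dot V_1$ and $\dot A=\mathcal S\dot V$. Since $1=Y^*-H^*+K^*$, we obtain
$$\pi\tau\sigma=\tau\langle A^{-1}YVY^*\rangle+\big\langle V_1\big(\mathcal S[HVH^*]-KAK^*\big)\big\rangle.\tag{10}$$

Diagonalising $V^{-1/2}\dot VV^{-1/2}$, write $V=\sum_ju_ju_j^*$ and $\dot V=\sum_jh_ju_ju_j^*$ with $h_j\in\mathbb R$ and $\|u_j\|^2\sim v$. Then $HVH^*=\sum_jh_j^2u_ju_j^*$. By (2),
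$$\mathcal S[HVH^*]-KAK^*=\sum_j(h_j-K)\,\mathcal S[u_ju_j^*]\,(h_j-K)^*\gtrsim\frac vn\sum_j(h_j-K)(h_j-K)^*.$$
Let $k$ be the mean of the $h_j$. Then $\frac1n\sum_j\|h_j-K\|_2^2=\|K-k\|_2^2+\frac1n\sum_j(h_j-k)^2$. Since $V_1\sim V\sim A\sim v$ and $\tau\lesssim1$, identity (10) yields
$$\sigma\gtrsim\|Y\|_2^2+v^2\|K-k\|_2^2+\|\dot V-kV\|_2^2.\tag{11}$$

**Upper bound.** We have $\sigma\lesssim\|Y\|_2\lesssim\sqrt\sigma$, so $\sigma\lesssim1$.

**Lower bound.** We have $\langle S_1A\rangle=\varrho\langle S_1V\rangle$ and $\langle S_1\dot A\rangle=\varrho\langle S_1\dot V\rangle$. By (5) and (6), $A-\varrho V=AV_1A-(\varrho-\tau)V=O(v^3)$. Therefore
$$\langle S_1YV\rangle-\langle S_1V\rangle=\varrho^{-1}\langle S_1(K-k)(A-\varrho V)\rangle=O(v^2\sqrt\sigma).\tag{12}$$
Here $\langle S_1V\rangle\sim v$, while $|\langle S_1YV\rangle|\lesssim v\sqrt\sigma$. Hence $\sigma\gtrsim1$. Both bounds extend to $\tau=0$ by continuity.

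**The jump.** By (11), $\dot A=kA+O(1)$ and $\dot V_2=kV_2+O(1)$ in $\|\cdot\|_2$. Exchanging $(\mathcal S,V_2)$ with $(\mathcal S^*,V_1)$ leaves $\sigma$ unchanged, so also $\dot V_1=k'V_1+O(1)$ for a scalar $k'$. Thus
$$\dot P=-\dot V_1A-V_1\dot A=-(k+k')V_1A+O(v).$$
Taking the trace identifies the scalar: $\dot P=\pi\tau\sigma\,V_1A/\langle V_1A\rangle+O(v)$. Insert $YV=A\dot P/\tau$ into (12). Near the edge this gives
$$\pi\sigma\,\frac{\langle S_1AV_1A\rangle}{\langle V_1A\rangle}=\langle S_1V\rangle+O(v^2).$$
Finally, $(\mathcal S-\varrho)(V/v)=O(v^2)$. Since $\varrho$ is a simple eigenvalue, $V/v\to S_2$ and $A/v\to\varrho S_2$ as $\tau\uparrow\varrho$. Likewise $V_1/v\to S_1$. Dividing the last display by $v$ gives the stated limit. ∎

## 4. The error in the Dyson equation

Put
$$W=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad G=(W-Z-i\eta)^{-1},$$
$$D=WG+\mathscr S[G]G=1+(Z+i\eta+\mathscr S[G])G.$$

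Write $\xi\prec\psi$ if $\mathbb P(|\xi|>n^\varepsilon\psi)\le C_{\varepsilon,\nu}n^{-\nu}$ for all $\varepsilon,\nu>0$, uniformly in all deterministic parameters. This relation respects products and sums of polynomially many terms. If $|\xi|\le n^C$ and $\psi\ge n^{-C}$ is deterministic, it is equivalent to $\|\xi\|_{L^q}\lesssim n^\varepsilon\psi$ for all $q$ and $\varepsilon$. "With high probability" means with probability $1-O(n^{-\nu})$ for every $\nu$.

An *isotropic* functional is $L(R)=x^*Ry$, and an *averaged* functional is $L(R)=\langle TR\rangle$. Here $x,y,T$ are deterministic and have norm at most one. Write $R=O_{\rm iso}(\psi)$ or $R=O_{\rm av}(\psi)$ if $L(R)\prec\psi$ for all $L$ of that type. The first implies the second, by the singular value decomposition of $T$. Both are preserved under multiplication by bounded deterministic matrices.

Extend $\kappa$ to $\{1,\dots,2n\}$ modulo $n$. Split
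$$n\,\mathbb EW_{ab}W_{cd}=\Gamma^{bc}_{ad}+\Lambda^{bd}_{ac}.\tag{13}$$
Here $\Gamma$ is the part where $a,d$ lie in the same half of the index set, and $\Lambda$ is the part where $a,c$ do. By (1), $|\Gamma^{bc}_{ad}|\lesssim\kappa_{ad}\kappa_{bc}$ and $|\Lambda^{bd}_{ac}|\lesssim\kappa_{ac}\kappa_{bd}$. As matrices in the lower indices they satisfy $\|\Gamma^{bc}\|+\|\Lambda^{bc}\|\lesssim\kappa_{bc}$.

We have $\mathbb EWRW=\mathscr S[R]+\mathscr T[R]$, where
$$\mathscr S[R]=\frac1n\sum_{b,c}R_{bc}\Gamma^{bc},\qquad\mathscr S[R]_{ad}=2\langle\Gamma^{da}R\rangle,\qquad\mathscr T[R]_{ad}=\frac1n\sum_{b,c}\Lambda^{bd}_{ac}R_{bc}.\tag{14}$$
The Schur test gives $\|\mathscr T[R]\|_2\lesssim n^{-1}\|R\|_2$. We also obtain two rules.

- **(R1)** If $R=O_{\rm av}(\psi)$, then $\|\mathscr S[R]\|\prec\psi$. This follows from the second formula in (14) and the Schur test.
- **(R2)** If $R=O_{\rm iso}(\psi)$ and $R'=O_\#(\psi')$ with $\#\in\{\mathrm{iso},\mathrm{av}\}$, then $\mathscr S[R]R'=O_\#(\psi\psi')$. This follows from the first formula. For $\#=\mathrm{av}$ the same bound holds for $\mathscr S[R']R$, because $\langle T\mathscr S[R']R\rangle=\langle\mathscr S[RT]R'\rangle$.

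**Proposition 5.** *Assume A1 and A2. Let $|\zeta|\lesssim1$, $n^{-1}\le\eta\le n$ and $\Psi^2=(1+\eta)/(n\eta)$. If $G=O_{\rm iso}(\phi)$ for a deterministic $\phi\in[1,n^{1/10}]$, then*
$$D=O_{\rm av}(\phi^4\Psi^2),\qquad D=O_{\rm iso}(\phi^4\Psi^{1/3}).$$

*Proof.* Note that $n^{-1/2}\le\Psi\lesssim1$. Fix $L$ of either type, put $\xi=L(D)$, and let $\psi$ be the claimed bound on $\xi$.

**Step 1: derivatives.** Write $W=n^{-1/2}\sum_\gamma w_\gamma\Delta_\gamma$. The labels are $\gamma=(j,l,\omega)$ with $\omega\in\{1,i\}$, the variable $w_\gamma$ is the real or imaginary part of $\sqrt n\,x_{jl}$, and
$$\Delta_\gamma=\omega e_je_{n+l}^*+\bar\omega e_{n+l}e_j^*.$$
Call $j$ the *row index* and $n+l$ the *column index* of $\gamma$. Let $\partial_\gamma$ be the derivative in $W$ in direction $\Delta_\gamma$, so that $\partial_\gamma G=-G\Delta_\gamma G$. We write $\partial^k$ for any product of $k$ such derivatives.

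Call a random vector $g$ *regular* if $\|g\|\prec\phi\sqrt n\,\Psi$ and $u^*g\prec\phi$ for all deterministic unit vectors $u$. By the Ward identity $G^*G=GG^*=\operatorname{Im}G/\eta$, the vectors $Gu$ and $G^*u$ are regular. So are $\eta Gu$ and $\eta G^*u$, which have norm at most one. Complex conjugation preserves regularity.

Clearly $\partial^kG=O_{\rm iso}(\phi^{k+1})$. For $k\ge1$, each term of $\operatorname{tr}(T\partial^kG)$ is a product of $k-1$ entries of $G$ and one entry $(GTG)_{ab}\prec\phi^2n\Psi^2$. Hence $\partial^kG=O_{\rm av}(\phi^{k+1}\Psi^2)$. Both bounds also hold for $\eta\,\partial^kG$. The second formula for $D$ and (R2) now give
$$\partial^kD=O_{\rm iso}(\phi^{k+2})\quad(k\ge0),\qquad\partial^kD=O_{\rm av}(\phi^{k+2}\Psi^2)\quad(k\ge1).\tag{15}$$

**Step 2: expansion.** Fix $q\in\mathbb N$. Put $F=\xi^{q-1}\bar\xi^q$ and $h_\gamma=L(\Delta_\gamma G)F$. Then
$$\mathbb E|\xi|^{2q}=\mathbb E\,L(\mathscr S[G]G)F+n^{-1/2}\sum_{\gamma_0}\mathbb E\,w_{\gamma_0}h_{\gamma_0}.\tag{16}$$
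Let $k_*=20q$ and $\ell=n^\epsilon$, with $\epsilon>0$ arbitrarily small. For fixed $\gamma_0$, let $\mathcal N_k$ be the set of labels whose entries lie within distance $k\ell$ of the entry of $\gamma_0$. Put $\mathcal N=\mathcal N_{k_*}$, so that $|\mathcal N|\lesssim\ell^{2p}\le n^{1/10}$.

To control Taylor remainders, multiply the $w_\gamma$ with $\gamma\in\mathcal N$ by arbitrary numbers in $[0,1]$. The moduli of the changes in the entries of $W$ sum to some $\theta\prec n^{-2/5}$. For given $x,y$, let $m$ and $m'$ be the maxima of $|u^*Gu'|$ over $u,u'\in\{x,y,e_1,\dots,e_{2n}\}$ before and after the change. The resolvent identity gives $m'\le m+\theta mm'$. With high probability, therefore, $m'\le2m$ for all such changes at once. So the isotropic bounds of Step 1 persist, and $\partial^kh_{\gamma_0}\prec\phi^{k+4q}$ simultaneously for all these changes. These derivatives are also bounded deterministically by a power of $n$.

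Let $g=\partial^kh_{\gamma_0}$ with $k<k_*$. Let $P$ be a polynomial in $(w_\gamma)_{\gamma\in\mathcal N_k}$ with moments of order $O(1)$, and put $P^\circ=P-\mathbb EP$. Let $g_0$ be $g$ with the variables in $\mathcal N_{k+1}$ set to zero. By A2, $\mathbb EP^\circ g_0=O(n^{-\nu})$ for every $\nu$. Expanding $g_0$ by Taylor's formula around the actual matrix $W$ gives
$$\mathbb EPg=\mathbb EP\,\mathbb Eg-\sum_{s=1}^{k_*-k-1}\frac{(-n^{-1/2})^s}{s!}\sum_{\gamma_1,\dots,\gamma_s\in\mathcal N_{k+1}}\mathbb E\big[P^\circ w_{\gamma_1}\cdots w_{\gamma_s}\,\partial_{\gamma_1}\cdots\partial_{\gamma_s}g\big]+\mathrm{err},$$
where $\mathrm{err}\prec(n^{-1/2}|\mathcal N|)^{k_*-k}\phi^{k_*+4q}$.

Each expectation in the sum has the same form as the left side, with $k+s$ in place of $k$. Start from $P=w_{\gamma_0}$ and $k=0$, and iterate. After at most $k_*$ rounds, the last term of (16) becomes
$$\sum_{k=1}^{k_*-1}n^{-(k+1)/2}\sum_{\gamma_0}\ \sum_{\gamma_1,\dots,\gamma_k\in\mathcal N}c(\gamma_0,\dots,\gamma_k)\,\mathbb E\,\partial_{\gamma_1}\cdots\partial_{\gamma_k}h_{\gamma_0}+O(n^{-2q}).\tag{17}$$
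Indeed, the errors add up to $\prec n^{3/2}(n^{-1/2}|\mathcal N|\phi)^{k_*}\phi^{4q}\lesssim n^{-4q}$. The coefficients are deterministic and bounded, by A1. The first is $c(\gamma_0,\gamma_1)=\mathbb E[w_{\gamma_0}w_{\gamma_1}]\mathbf 1(\gamma_1\in\mathcal N_1)$. By A2 we may drop the restriction on $\gamma_1$ in this term.

Let $W'$ be an independent copy of $W$, with expectation $\mathbb E'$. The term $k=1$ is then
$$\mathbb E\,\mathbb E'\,\partial_{W'}[L(W'G)F]=-\mathbb E\,L\big((\mathscr S[G]+\mathscr T[G])G\big)F+\mathbb E\,\mathbb E'\,L(W'G)\,\partial_{W'}F.$$
Its $\mathscr S$-part cancels the first term of (16). By the Leibniz rule, $\mathbb E|\xi|^{2q}$ is therefore bounded, up to a constant and $O(n^{-2q})$, by finitely many terms $\mathbb E\,\Xi\,|\xi|^{2q-1-r}$ with $0\le r\le2q-1$. They are of three kinds:

- **(a)** $r=0$ and $\Xi=|L(\mathscr T[G]G)|$.
- **(b)** $r=1$ and $\Xi=|\mathbb E'L(W'G)\,\partial_{W'}\xi|$, or the same with $\bar\xi$.
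- **(c)** $\Xi=n^{-(k+1)/2}\sum|L(\Delta_{\gamma_0}\partial^{k_0}G)|\prod_{j=1}^r|\partial^{k_j}\xi|$. Here $k_0+\dots+k_r=k\ge2$ and $k_1,\dots,k_r\ge1$, and the sum runs over the tuples in (17).

It suffices to prove $\Xi\prec\ell^C\psi^{r+1}$ with $C$ independent of $\epsilon$. Hölder's inequality then gives
$$\|\xi\|_{L^{2q}}^{2q}\lesssim n^{C'\epsilon}\sum_{r=0}^{2q-1}\psi^{r+1}\|\xi\|_{L^{2q}}^{2q-1-r}.$$
Hence $\|\xi\|_{L^{2q}}\lesssim n^{C'\epsilon}\psi$. As $q$ and $\epsilon$ are arbitrary, $\xi\prec\psi$.

From now on we suppress powers of $\ell$. With this convention there are $O(n^2)$ tuples in (c). Fixing one index of one label leaves $O(n)$ tuples. Fixing one row index and one column index, possibly of different labels, leaves $O(1)$ tuples.

**Step 3: the averaged case, $L(R)=\langle TR\rangle$.** By regularity, $\|G\|_2\prec\phi\sqrt n\,\Psi$. So the entries of $G$ and of $GT$ have root mean square $\prec\phi\Psi$. Moreover,
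$$\partial_\gamma\xi=-\langle\Delta_\gamma GT'G\rangle,\qquad T'=T(Z+i\eta+\mathscr S[G])+\mathscr S[GT],$$
and (R1) gives $\|GT'\|\prec\phi(1+\eta^{-1})=\phi n\Psi^2$. The root mean squares over $\gamma$ therefore satisfy
$$\operatorname{rms}L(\Delta_\gamma G)\prec n^{-1}\phi\Psi,\qquad\operatorname{rms}\partial_\gamma\xi\prec\phi^2\Psi^3.\tag{18}$$

In (a), $\Xi\lesssim n^{-1}\|G\|_2^2\prec\phi^2\Psi^2$.

In (b), the matrix $(\mathbb Ew_\gamma w_{\gamma'})$ has bounded norm by (1). So (18) gives $\Xi\prec n^{-1}\cdot n^2\cdot n^{-1}\phi\Psi\cdot\phi^2\Psi^3=\phi^3\Psi^4$.

In (c), use $L(\Delta_{\gamma_0}\partial^{k_0}G)\prec n^{-1}\phi^{k_0+1}$ and (15) to get
$$\Xi\prec n^{-(k-1)/2}\phi^{k+2r+1}\Psi^{2r}.$$
For $k\ge3$ this is at most $n^{-1}\phi^{2r+4}\Psi^{2r}\le\psi^{r+1}$. For $k=2$ it suffices to gain one more factor $\Psi$, since $n^{-1/2}\le\Psi$. There are two cases.

- If $k_0=1$, then $r=k_1=1$, and the second bound in (18) provides the gain.
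- If $k_0\in\{0,2\}$, each term of $\operatorname{tr}(T\Delta_{\gamma_0}\partial^{k_0}G)$ is a product of $k_0+1$ entries of $G$ or $GT$. Together these entries carry $k_0+1$ row indices and $k_0+1$ column indices. This number is odd, so some entry carries one index of each kind. Its modulus has average $\prec\phi\Psi$ over the tuples, in place of $\phi$.

**Step 4: the isotropic case, $L(R)=x^*Ry$.** In (a), formula (14) and regularity give
$$\Xi=\frac1n\Big|\sum_{b,d}\big(x^*\Lambda^{bd}\,\overline{G^*e_b}\big)(Gy)_d\Big|\prec\frac\phi n\sum_d|(Gy)_d|\prec\phi^2\Psi.$$

For (b), formula (14) writes $\xi-L(1)$ as a linear combination of terms $u^*Gy$, $\eta\,u^*Gy$ and $G_{bc}\,u^*Gy$. The unit vectors $u$ and the coefficients are deterministic, and the moduli of the coefficients sum to $O(1)$. Hence $\partial_{W'}\xi$ and $\partial_{W'}\bar\xi$ are such combinations of terms $\vartheta\,g^*W'g'$, where $\vartheta\prec\phi$ and $g,g'$ are regular and depend only on $W$. By (13) and the Schur test,
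$$n\,\mathbb E'(x^*W'Gy)(g^*W'g')=\sum_{b,c}(Gy)_b\,\bar g_c\,(x^*\Gamma^{bc}g')+\sum_{b,d}(Gy)_b\,g'_d\,(x^*\Lambda^{bd}\bar g)\prec\phi^3n\Psi^2.$$
Thus $\Xi\prec\phi^4\Psi^2$.

In (c), each term of $L(\Delta_{\gamma_0}\partial^{k_0}G)$ is $\bar x_a(Gy)_b$ times $k_0$ entries of $G$, where $a,b$ are indices of the tuple. By Cauchy–Schwarz, the sum of $|x_a||(Gy)_b|$ over all tuples is $\lesssim n\|Gy\|\prec n^{3/2}\phi\Psi$. With (15) and $k\ge\max(2,r)$ we get
$$\Xi\prec n^{-(k-2)/2}\,\Psi\,\phi^{k+2r+1}\le\phi^{3r+3}\Psi^{\max(1,r-1)}\lesssim\psi^{r+1}.$$
The last step uses $\max(1,r-1)\ge(r+1)/3$. ∎

## 5. The resolvent

**Proposition 6.** *Assume A1–A3 and fix $\varepsilon\in(0,1)$. Uniformly in the bulk and in $n^{-1+\varepsilon}\le\eta\le n$,*
$$G=O_{\rm iso}(1),\qquad G-M=O_{\rm av}\big((n\eta)^{-1}\big).$$

*Proof.* Put $J=\lceil6/\varepsilon\rceil$ and $\delta=\varepsilon/(6J+24)$. Note that $\Psi^2\le2n^{-\varepsilon}$.

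**Claim.** *Let $\eta_0\ge n^{-1+\varepsilon}$ and $1\le\phi\le n^\delta$. If $G=O_{\rm iso}(\phi)$ on $[\eta_0,n]$, then on the same interval $G=O_{\rm iso}(1)$ and $G-M=O_{\rm av}(\phi^{J+4}/(n\eta))$.*

Let $K=\mathscr S[G-M]$. By (7) and the definition of $D$,
$$(1-MK)G=M(1-D).$$
Put $\mathcal E=\sum_{0\le j<J}(MK)^jMD$. Since $\phi^{J+4}\le n^{\varepsilon/6}$, Proposition 5 and repeated use of (R2) give
$$\mathcal E=O_{\rm av}(\|M\|\phi^{J+4}\Psi^2),\qquad\mathcal E=O_{\rm iso}(1).\tag{19}$$

On the event $\|K\|\le n^{-\varepsilon/2}$, expand $(1-MK)^{-1}$ in a Neumann series. There $\|K\|^J\le n^{-3}$, and always $\|D\|\lesssim n^2$. Hence, in operator norm,
$$G-M=MKM-\mathcal E+O\big(\|M\|(\|K\|^2+n^{-1})\big).\tag{20}$$

The diagonal blocks of $G$ are $i\eta(X_\zeta X_\zeta^*+\eta^2)^{-1}$ and $i\eta(X_\zeta^*X_\zeta+\eta^2)^{-1}$, where $X_\zeta=X-\zeta$. So $\langle EG\rangle=0=\langle EM\rangle$. Apply $\mathscr S$ and $\langle E\,\cdot\,\rangle$ to (20). Lemma 4 gives
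$$\|K\|\lesssim\|\mathscr S[\mathcal E]\|+|\langle E\mathcal E\rangle|+\|K\|^2+n^{-1}.$$
Absorbing $\|K\|^2$ and using (19) and (R1), we obtain
$$\|K\|\,\mathbf 1(\|K\|\le n^{-\varepsilon/2})\prec\phi^{J+4}\Psi^2\lesssim n^{-5\varepsilon/6}.\tag{21}$$

The matrix $K=\mathscr S[G]-i(Q-\eta)$ is $O(n^2)$-Lipschitz in $\eta$, and $\|K\|\lesssim n^{-1}$ at $\eta=n$. Descend from $\eta=n$ along a grid of mesh $n^{-3}$. By (21) and a union bound, the indicator equals one on all of $[\eta_0,n]$ with high probability. Since $\|M\|\Psi^2\lesssim(n\eta)^{-1}$, the claim follows from (19)–(21).

To lower $\eta_0$, let $\eta\le\eta_0$ and write $G_0=G(\eta_0)$. We have $G-G_0=i(\eta-\eta_0)G_0G$ and $\|Gy\|\le(\eta_0/\eta)\|G_0y\|$. The Ward identity then gives
$$|x^*(G-G_0)y|\le\frac{\eta_0}{\eta}\,|x^*G_0x|^{1/2}\,|y^*G_0y|^{1/2}.$$
Thus $G=O_{\rm iso}(1)$ on $[\eta_0,n]$ implies $G=O_{\rm iso}(n^\delta)$ on $[\max(n^{-\delta}\eta_0,n^{-1+\varepsilon}),n]$. The claim improves this to $O_{\rm iso}(1)$.

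Start at $\eta_0=1$, above which $\|G\|\le1$. After at most $\lceil1/\delta\rceil$ steps we reach $n^{-1+\varepsilon}$. A last application of the claim, with $\phi=1$, finishes the proof. ∎

## 6. Eigenvalues

**Proof of Theorem 2.** Let $\Omega=\{|\zeta|^2\le\varrho-\tau_*/2\}$. Let $s_j$ be the singular values of $X-\zeta$, and put
$$\widehat\Phi(\zeta,\eta)=\frac1n\sum_j\log(s_j^2+\eta^2),\qquad h(\zeta)=\widehat\Phi(\zeta,0)-\Phi(|\zeta|^2,0).$$
We have $\widehat\Phi(\zeta,0)=\frac2n\sum_\lambda\log|\lambda-\zeta|$ and $\Delta_\zeta\Phi=4\pi\sigma$. So every $g\in C^2$ supported in $\Omega$ satisfies
$$\frac1n\sum_\lambda g(\lambda)-\int g\sigma=\frac1{4\pi}\int h\,\Delta g.\tag{22}$$

We first show that $h(\zeta)\prec n^{-1}$ uniformly on $\Omega$. Let $\eta_*=n^{-1+\varepsilon'}$ with $\varepsilon'>0$ arbitrarily small. At $\eta=n$, both $\widehat\Phi$ and $\Phi$ differ from $2\log n$ by $\prec n^{-2}$. Also $\partial_\eta(\widehat\Phi-\Phi)=2\operatorname{Im}\langle G-M\rangle$. Proposition 6 and Minkowski's inequality therefore give $\widehat\Phi-\Phi\prec n^{-1}$ at $\eta=\eta_*$.

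On $[0,\eta_*]$ the function $\Phi$ changes by $O(\eta_*)$. For $\widehat\Phi$, use the inequality $\log(1+t)\le\frac t{1+t}(1+\log(1+t))$ with $t=\eta_*^2/s_j^2$. Together with A4 and Proposition 6, it gives
$$0\le\widehat\Phi(\zeta,\eta_*)-\widehat\Phi(\zeta,0)\le\big(1+\log(1+s_{\min}^{-2})\big)\,\eta_*\operatorname{Im}\langle G(\eta_*)\rangle\prec\eta_*.$$
As $\varepsilon'$ is arbitrary, $h(\zeta)\prec n^{-1}$.

Let $\mathcal B=\{\zeta\in\Omega:|h(\zeta)|>n^{-1+\varepsilon}\}$. By Fubini's theorem and Markov's inequality, its area satisfies $|\mathcal B|\prec n^{-\nu'}$ for every $\nu'$. Put $s=2(1+\beta)/\beta$. The logarithm is locally in $L^s$ and $\Phi(|\zeta|^2,0)$ is bounded on $\Omega$, so $\|h\|_{L^s(\Omega)}\lesssim\log(2+\|X\|)\prec1$. Hölder's inequality gives
$$\Big|\int h\,\Delta g\Big|\le n^{-1+\varepsilon}\|\Delta g\|_{L^1}+|\mathcal B|^{1/s}\,\|h\|_{L^s(\Omega)}\,\|\Delta g\|_{L^{1+\beta}}.\tag{23}$$

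For large $n$, the function $g=f_{\zeta_0,\alpha}$ is supported in $\Omega$. It satisfies $\|\Delta g\|_{L^1}=n^{2\alpha}\|\Delta f\|_{L^1}$ and $\|\Delta g\|_{L^{1+\beta}}\le n^{2+D_0}\|\Delta f\|_{L^1}$. With high probability, $|\mathcal B|^{1/s}\|h\|_{L^s(\Omega)}\le n^{-3-D_0}$. This event does not depend on $f$ or $\zeta_0$, and on it (22) and (23) give the theorem. ∎

**Corollary 7 ([AK, Theorem 2.3, Corollary 2.8]).**

1. *Under A1–A4, $\frac1n\sum_\lambda f(\lambda)-\int f\sigma\to0$ in probability for every bounded continuous $f$.*
2. *Under A1–A3, for each deterministic unit vector $y$ we have $\sup_u|y^*u|\prec n^{-1/2}$. Here $u$ ranges over the unit eigenvectors of $X$ with eigenvalue in the bulk.*

*Proof.* (1) Fix a small $t>0$. Let $\chi$ be a smooth cutoff equal to one for $|\zeta|^2\le(1-2t)\varrho$ and to zero for $|\zeta|^2\ge(1-t)\varrho$. By (22) and (23), the assertion holds for $\chi f$ when $f$ is smooth. By uniform approximation it holds for $\chi f$ when $f$ is continuous. Theorem 1 gives $\int\chi\sigma=1-O(t)$. Hence, with probability tending to one, $1-\chi$ has integral $O(t)$ under both measures. Let $t\to0$.

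(2) If $Xu=\zeta u$, then $(0,u)$ lies in the kernel of $W-Z$. With $\tilde y=(0,y)$, the spectral theorem gives $|y^*u|^2\le\eta\operatorname{Im}\tilde y^*G\tilde y$. Take $\eta=n^{-1+\varepsilon}$ and apply Proposition 6 on a grid of mesh $n^{-3}$ in $\zeta$. ∎

**Remark (Brown measure; [AK, Proposition 2.9]).** Let $x=\sum_ja_j\otimes c_j$ with free circular elements $c_j$, and suppose $\mathcal SR=\sum_ja_jRa_j^*$ satisfies (2). The matrix-valued expectation of the resolvent of the Hermitisation of $x-\zeta$ solves the first equation of (7) [MiS, Chapter 9]. Its diagonal blocks are $i$ times positive definite matrices, so it equals $M$ by Lemma 3. Integrating in $\eta$ shows that $\Phi(|\zeta|^2,0)$ is twice the logarithm of the Fuglede–Kadison determinant of $x-\zeta$. The Brown measure of $x$ thus has density $\sigma$ on the open disk. Both measures have mass one, so they coincide.
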